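# Twisted and Non-Simply Laced Class-S Vertex Operator Algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elliot conjectured that a twisted class-S VOA with two twisted full punctures and any number of simple punctures is isomorphic to a non-simply laced class-S VOA. We prove this conjecture, including its stronger form in type D, and extend it to the $\mathbb Z_3$ twist of $D_4$. We also prove a converse, which classifies all pairs of punctures giving such an isomorphism. The results follow from one local statement: the corresponding Drinfeld-Sokolov reduction of the hybrid cylinder is an equivariant W-algebra of the non-simply laced group. We obtain as well the conjectured wavefunction identity, the resolution of atypical punctures on any surface, and a folding theorem for W-algebras at the critical level.

## 1 Introduction

A class-S theory [4] is specified by a simply laced Lie algebra $\mathfrak j$ and a punctured Riemann surface, possibly with outer automorphism twist lines. Like any 4d $\mathcal N=2$ SCFT, it has an associated VOA [5]. Arakawa constructed the untwisted VOAs [2], and Beem and Nair constructed twisted ones [3]. Arakawa's construction also accepts a non-simply laced algebra $\mathfrak g$, for which there is no six-dimensional theory.

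Elliot [1] found that many reductions of these non-simply laced VOAs nevertheless look like VOAs of 4d theories. He conjectured that, on a sphere with two twisted full punctures, each subregular puncture of $\mathfrak j$ can be traded for a subregular puncture of $\mathfrak g$. In type D he conjectured the same for all two-row partitions. His evidence came from central charges, flavour symmetries, associated varieties and truncated characters. The identity of wavefunctions behind the agreement of characters was also left open.

Here we construct the isomorphisms and show that no other pairs of punctures give them.

The underlying isomorphisms of Slodowy slices are known. They are due to Slodowy [7] for subregular orbits, and appear in [8, 9, 10] for two-row orbits. We refine them to include the regular centralizers. To pass to VOAs we prove a uniqueness result for equivariant W-algebras. Its closest predecessors are Losev's construction of finite W-algebras from equivariant slices [11] and Butson and Nair's classification of the $\hbar$-adic chiral quantizations of these slices [12]. We need a statement about uncompleted algebras, and we must show that Feigin-Frenkel gluing produces a quantization in the first place.

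Section 2 reviews the constructions and states the results. Section 3 treats the wavefunctions and Section 4 the Slodowy slices. We characterize equivariant W-algebras in Section 5 and apply this to the hybrid cylinder in Section 6.

The current algebras of full punctures are at the critical level. Isomorphisms of VOAs are required to preserve conformal weights and the currents of the full punctures. Characters are written in $q=\tau^2$, and $X_\infty$ denotes the arc space of $X$. We pass to the double cover of $\mathbb C^*$ without comment when weights are half-integral.

## 2 Review and Isomorphisms

### 2.1 Review

Let $\mathfrak j\ne A_{2n}$ be simply laced, with a nontrivial diagram automorphism $\sigma$. Let $\mathfrak g$ be the Langlands dual of $\mathfrak j^\sigma$, and let $J,G$ be the simply connected groups.

The nodes of $G$ are the $\sigma$-orbits of nodes of $J$. The weights of $G$ are the $\sigma$-invariant weights of $J$, and the dominant ones are self-dual for both groups. Thus $\mathfrak t_G^*\subset\mathfrak t_J^*$, the two Weyl vectors $\rho$ agree, and there is a projection $T_J\to T_G$. The quotient $\mathfrak c_G=\mathfrak t_G^*/W_G$ is the $\sigma$-fixed locus in $\mathfrak c_J=\mathfrak t_J^*/W_J$. Note that $-1\in W_G$.

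Let $K$ be either group, and identify $\mathfrak k$ with $\mathfrak k^*$. For a nilpotent $f$, choose an $\mathfrak{sl}_2$-triple $(e,2x,f)$ with $x$ dominant. The Slodowy slice $S_f=f+\mathfrak k^e$ carries the action $y\mapsto t\,\mathrm{Ad}(t^x)y$, under which its coordinates have weights $\Delta_a(f)\ge1$. The label pr refers to the principal orbit.

Let $\mathrm{KL}_K$ be the category of graded critical-level modules that are integrable for $K[[t]]$. It contains the Weyl modules $\mathbb V_\lambda$, induced from the irreducible representations $V_\lambda$. A vector is *singular* if $t\mathfrak k[t]$ kills it. We write the space of singular vectors of $M$ as $\bigoplus_\lambda V_\lambda\otimes M_\lambda$.

A *filtration* of a vertex algebra $A$ will mean a chain of graded subspaces $A=F^0\supset F^1\supset\cdots$ such that the $n$-th product of $F^p$ and $F^{p'}$ lies in $F^{p+p'-n-1}$, and in $F^{p+p'-n}$ when $n\geq 0$. The smallest one is Li's filtration. The image of an element in the associated graded algebra is its *symbol*.

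We use the following known results. All the isomorphisms in them are graded.

**(R1)** [2, 13]. The reduction functor $H_f$ is exact on $\mathrm{KL}_K$. Let $\mathcal D_K$ be the chiral differential operators on $K$, let $\mathbf W_{K,f}=H_f(\mathcal D_K)$ be the equivariant W-algebra, and let $\mathbf W_K=\mathbf W_{K,\rm pr}$ be the cap. For $M=\mathbb V_\lambda$, $\mathcal D_K$ or $\mathbf W_K$, the space $\operatorname{gr}H_f(M)$ is the restriction of $\operatorname{gr}M$ to $(S_f)_\infty$. In particular $\operatorname{gr}H_f(\mathbb V_\lambda)=V_\lambda\otimes\mathcal O((S_f)_\infty)$. Its character is the wavefunction
$$\psi^{K,f}_\lambda=\chi^K_\lambda(q^x)\prod_a\prod_{k\ge0}\frac1{1-q^{\Delta_a(f)+k}}.\tag{1}$$
Li's filtration on $\mathbf W_{K,f}$ is separated, with associated graded $\mathcal O((K\times S_f)_\infty)$. Its singular vectors are given by $(\mathbf W_{K,f})_\lambda=H_f(\mathbb V_{\lambda^*})$.

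**(R2)** [14]. The modes of the Feigin-Frenkel center $\mathfrak z_K$ acting on $\mathbb V_\lambda$ generate a polynomial ring $\mathfrak z^K_\lambda$. The module $\mathbb V_\lambda$ is free over this ring, and $H_{\rm pr}(\mathbb V_\lambda)$ is free of rank one. By (R1), $\mathfrak z^K_\lambda$ is therefore free of finite rank over $\mathfrak z_K$, acting through its $(-1)$-modes.

**(R3)** [2]. The Feigin-Frenkel gluing $M*N$ is the degree zero BRST cohomology for constraints $C_i$ that identify the free generators of the center in the two factors. If $M$ is flat over $\mathfrak z_K$, then $M*N$ is the subspace of $M\otimes_{\mathfrak z_K}N$ killed by all $C_{i,(n)}$ with $n\ge0$. The cap is free over $\mathfrak z_K$, and
$$\mathbf W_K*H_{\rm pr}(M)\cong M\qquad\text{for }M\in\mathrm{KL}_K.$$
Write $\mathbf V_{G,m}$ for the VOA of a sphere with $m$ full punctures, so that $\mathbf V_{G,1}=\mathbf W_G$ and $\mathbf V_{G,2}=\mathcal D_G$. Write $\circ$ for gauging a diagonal $\mathfrak g$ current algebra. Then
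$$\mathbf V_{G,m}\circ\mathbf V_{G,m'}\cong\mathbf V_{G,m+m'-2},\qquad \mathbf W_{G,f'}\circ M\cong H_{f'}(M).$$

**(R4)** [3]. Restriction to $\sigma$-invariant opers gives a surjection $\varpi:\mathfrak z_J\to\mathfrak z_G$, which lifts $\mathcal O(\mathfrak c_J)\to\mathcal O(\mathfrak c_G)$. Its kernel $\mathfrak a$ is the differential ideal of the non-invariant generators. It induces surjections $\mathfrak z^J_\lambda\to\mathfrak z^G_\lambda$.

Gluing with $C_i=P_i\otimes1-1\otimes\varpi(P_i)$, where the $P_i$ generate $\mathfrak z_J$, defines the twisted trinion and the hybrid cylinder:
$$\mathbf T=\mathbf W_J*\mathcal D_G,\qquad \mathbf C=\mathbf W_J*\mathbf W_G.$$
(In general the constraints involve the Chevalley involution, which does not affect $\varpi$.) Principal reduction of the untwisted puncture turns $\mathbf T$ into $\mathcal D_G$, and hence $\mathbf C$ into $\mathbf W_G$.

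The sphere with two twisted and $m$ untwisted full punctures has VOA $\mathbf T_m=\mathbf T\circ\cdots\circ\mathbf T$. We also use the isomorphism $\mathbf T\cong\mathbf C\circ\mathbf V_{G,3}$, derived in [1, §6.1.1] from [3, Lemma 4.12].

### 2.2 Isomorphisms

We call nilpotent elements $f\in\mathfrak j$ and $f'\in\mathfrak g$ *matched* if both are principal or if they appear in Table 1. All matched elements are even.

| $\mathfrak j$ | $\mathfrak g$ | $f$ | $f'$ |
|---|---|---|---|
| $A_{2n-1}$ | $B_n$ | $[2n-1,1]$ | $[2n-1,1^2]$ |
| $D_{n+1}$ | $C_n$ | $[n+1+d,\,n+1-d]$ | $[n+d,\,n-d]$ |
| $E_6$ | $F_4$ | $E_6(a_1)$ | $F_4(a_1)$ |
| $D_4$ | $G_2$ | $[5,3]$ | $G_2(a_1)$ |

*Table 1. In the second row $0\le d<n$, and either $d=0$ or $n-d$ is even. Both orbits of a very even partition are allowed.*

**Theorem.** *For nilpotent elements $f\in\mathfrak j$ and $f'\in\mathfrak g$, the following are equivalent.*

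*(a) $f$ and $f'$ are matched.*

*(b) $H_f(\mathbf C)\cong\mathbf W_{G,f'}$.*

*(c) $H_f(\mathbf T)\cong H_{f'}(\mathbf V_{G,3})$.*

*(d) For every dominant weight $\lambda$ of $G$,*
$$\frac{\psi^{J,f}_\lambda}{\psi^{J,\rm pr}_\lambda}=\frac{\psi^{G,f'}_\lambda}{\psi^{G,\rm pr}_\lambda}.\tag{2}$$

Because it is exact, reduction at one puncture commutes with Feigin-Frenkel gluing and with gauging or reducing other punctures. So (b) gives
$$H_f(\mathbf T)\cong H_f(\mathbf C)\circ\mathbf V_{G,3}\cong\mathbf W_{G,f'}\circ\mathbf V_{G,3}\cong H_{f'}(\mathbf V_{G,3}),$$
which is (c). Conversely, principal reduction of one full puncture turns (c) into (b). We prove (a)⇔(d) in Section 3, and (b)⇒(d) and (a)⇒(b) in Section 6.

### 2.3 Additional Consequences

Gluing copies of (c) in a chain gives, for any matched pairs $(f_i,f_i')$,
$$H_{f_1}\cdots H_{f_m}(\mathbf T_m)\;\cong\;H_{f'_1}\cdots H_{f'_m}(\mathbf V_{G,m+2}).$$
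For the $\mathbb Z_2$ twists this contains the conjecture of [1, §2.2] and its two-row extension. Equation (2) is the wavefunction identity conjectured there. It holds with flavour fugacities as well, since (b) identifies the flavour currents of the two punctures.

For any vertex algebra $M$ in $\mathrm{KL}_G$, statement (b) gives
$$H_f(\mathbf C)\circ M\cong H_{f'}(M).$$
Thus, on a surface of any genus and with any other punctures, the twisted puncture $f'$ can be replaced by the untwisted puncture $f$ together with a principal twisted puncture. This is the VOA form of the resolution of atypical punctures [6].

Taking $G[[t]]$-invariants in (b), which we compute in Section 6.1, gives an isomorphism of critical-level W-algebras
$$\mathcal W(\mathfrak j,f)/\mathfrak a\,\mathcal W(\mathfrak j,f)\cong\mathcal W(\mathfrak g,f').$$

Finally, the theorem sharpens the criterion of [1] that the two nilpotent Slodowy slices agree. By triality, the $D_4$ orbit $[5,1^3]$ has the same nilpotent slice as $[4^2]$, and hence as the $C_3$ orbit $[3^2]$. The pair $([5,1^3],[3^2])$ is not matched, so equality of slices alone does not imply (c).

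## 3 Wavefunctions

By (1), the case $\lambda=0$ of (2) is the equality of multisets
$$\{\Delta_a(f)\}=\{\Delta_a(f')\}\sqcup\big(\{\text{degrees of }J\}\smallsetminus\{\text{degrees of }G\}\big).\tag{3}$$
Given this, the remaining cases read
$$\frac{\chi^J_\lambda(q^x)}{\chi^J_\lambda(q^{\rho_J^\vee})}=\frac{\chi^G_\lambda(q^{x'})}{\chi^G_\lambda(q^{\rho_G^\vee})}.\tag{4}$$
Both are trivial for the principal pair.

### 3.1 Two-Row Punctures

Take $(\mathfrak j,\mathfrak g)=(D_{n+1},C_n)$, with defining representations $V$ and $E$. In this subsection $[m]=(\tau^m-\tau^{-m})/(\tau-\tau^{-1})$. In terms of $\mathfrak{sl}_2$ characters, (3) says $\Lambda^2V-S^2E=[2n+1]$.

Suppose that $\chi_V=[n+1]u$ and $\chi_E=[n]u$ for a Laurent polynomial $u(\tau)$. Both $[n+1]^2-[n]^2$ and $([n+1]+[n])(\tau^2)$ equal $[2n+1]$, so
$$\Lambda^2V-S^2E=\tfrac12[2n+1]\big(u(\tau)^2-u(\tau^2)\big).\tag{5}$$
A matched pair has $u=\tau^d+\tau^{-d}$, with $d=n$ in the principal case. Hence (3) holds.

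For (4), write $\lambda=(\lambda_1,\dots,\lambda_n,0)$ and $l_i=\lambda_i+n+1-i$. Put $z_k=b\tau^{n+2-2k}$ and $w_k=b\tau^{n+1-2k}$, with $b$ a free parameter. The Weyl numerator of $\chi^J_\lambda(z)$ is proportional to $\det(z_k^{l_i}+z_k^{-l_i})$, whose last row is constant. Subtract consecutive columns, using
$$z_k^l+z_k^{-l}-z_{k+1}^l-z_{k+1}^{-l}=(\tau^l-\tau^{-l})(w_k^l-w_k^{-l}).$$
What remains is a multiple of the Weyl numerator of $C_n$, and we get
$$\chi^J_\lambda(z)=\chi^G_\lambda(w)\prod_{i=1}^n\frac{[l_i]}{[n+1-i]}.$$
The product does not depend on $b$. Comparing $b=\tau^d$ with $b=\tau^n$ proves (4).

Conversely, assume (2). For the vector weight, (4) gives $[n]\chi_V=[n+1]\chi_E$. Since $[n]$ and $[n+1]$ are coprime, there is a symmetric Laurent polynomial $u$ as above, with $u(1)=2$. By (3) and (5), $u(\tau)^2-u(\tau^2)=2$.

If $u$ is constant, we are in the case $d=0$. Otherwise its leading coefficient equals its own square, so $u=\tau^d+\tau^{-d}+v$ with $v$ symmetric of degree less than $d$. Then
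$$2(\tau^d+\tau^{-d})v+v(\tau)^2-v(\tau^2)=0.$$
The leading term of the first summand cannot cancel, so $v=0$. Finally, $\chi_E=[n+d]+[n-d]$ is the character of a representation only if $d\le n$. The pair is therefore matched.

### 3.2 Subregular Punctures

In the other three cases, the subregular slices have the following weights, which verifies (3).

| $(\mathfrak j,\mathfrak g)$ | $\Delta_a(f')$ | further weights of $S_f$ |
|---|---|---|
| $(A_{2n-1},B_n)$ | $1,n,n,2,4,\dots,2n-2$ | $3,5,\dots,2n-1$ |
| $(E_6,F_4)$ | $2,3,4,6,6,8$ | $5,9$ |
| $(D_4,G_2)$ | $2,2,2,3$ | $4,4$ |

Conversely, (3) requires the last column to occur among the $\Delta_a(f)$. This forces $f$ to be principal or subregular:

- In $A_{2n-1}$, the largest weight is the largest part of the partition.
- In $E_6$, all other orbits lie in the closure of $D_5$ and have weights at most 8.
- In $D_4$, all other orbits have the weight 4 at most once.

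Counting the weights in (3) then shows that $f'$ is principal or subregular accordingly.

It remains to prove (4) for the subregular pair. For both groups $x=\rho^\vee-\omega_0^\vee$, where $0$ labels the middle or trivalent node of $J$. Define a meromorphic map $\mathfrak t_K^*\to\mathfrak t_K$ by
$$\Theta_K=\frac1{D_K}\sum_{w\in W_K}\epsilon(w)\,e^{wx}\,w\alpha_0^\vee,\qquad D_K=\sum_{w\in W_K}\epsilon(w)e^{w\rho^\vee}.$$
Apply l'Hôpital's rule to the Weyl character formula in the direction $\alpha_0^\vee$. With $\ell=\log q$, this gives
$$\frac{\chi^K_\lambda(q^x)}{\chi^K_\lambda(q^{\rho^\vee})}=\frac{\langle\lambda+\rho,\Theta_K(\ell(\lambda+\rho))\rangle}{\langle\rho,\Theta_K(\ell\rho)\rangle}.$$
Let $\bar\Theta$ be $\Theta_J$ restricted to $\mathfrak t_G^*$ and projected to $\mathfrak t_G$. It suffices to show $\bar\Theta=\Theta_G$.

We first bound the poles. Through a generic point of a wall $\langle\nu,\beta^\vee\rangle\in2\pi i\mathbb Z$ of $G$ pass the walls of a single $\sigma$-orbit $\beta_1^\vee,\dots,\beta_r^\vee$ of mutually orthogonal coroots of $J$. The map $\Theta_J$ has at most a simple pole on each of these walls and is equivariant under the reflections in them.

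Its component along $\beta_k^\vee$ is even under the other $r-1$ reflections, so it can have a pole only on the $k$-th wall. Its component orthogonal to all the $\beta_k^\vee$ is regular. Hence $\bar\Theta$ has at most simple poles, and
$$D_G(\bar\Theta-\Theta_G)=\sum_\mu v_\mu e^\mu$$
is a finite sum over coweights of $G$, with $v_{w\mu}=\epsilon(w)wv_\mu$.

Now order exponents by their height $\langle\rho,\mu\rangle$. Both $D_G\bar\Theta$ and $D_G\Theta_G$ have the single leading term $2\alpha_0^\vee e^{x'}$. Every $\mu$ in the sum therefore has smaller height than $x'$.

If the sum is nonzero, some dominant $\mu$ occurs. Whenever $\alpha_i(\mu)=0$, we have $s_iv_\mu=-v_\mu$, so $v_\mu$ is proportional to $\alpha_i^\vee$. This can happen for at most one $i$. Hence $\mu-(\rho^\vee-\omega_i^\vee)$ is dominant for some $i$.

The height of $\omega_i^\vee$ is largest at the node $0$. Its values are $i(2n-i)/2$ for $A_{2n-1}$, then $8,11,15,21$ for $E_6$, and $3,5$ for $D_4$. So $\mu$ has height at least that of $x'$, a contradiction. This completes the proof of (a)⇔(d).

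## 4 Slodowy Slices

Set $Y=S_f\times_{\mathfrak c_J}\mathfrak c_G$. The map $S_f\to\mathfrak c_K$ is flat with normal irreducible fibres, and it is smooth exactly at the regular elements [7, 8]. Hence $Y$ and $Y\times_{\mathfrak c_G}\mathfrak t_G^*$ are normal cones, and their non-regular loci have codimension at least two.

Let $\widetilde S_f\to\mathfrak t_K^*$ be the Grothendieck simultaneous resolution, with line bundles $L_\lambda$ pulled back from the flag variety. Over the regular locus it equals $S_f^{\rm reg}\times_{\mathfrak c_K}\mathfrak t_K^*$. Let $\widetilde Y$ be the restriction of $\widetilde S_f$ to $\mathfrak t_G^*$.

### 4.1 Matching the Slices

**Proposition 1.** *For a matched pair there is a $\mathbb C^*$-equivariant isomorphism $a:Y\to S_{f'}$ over $\mathfrak c_G$ such that the induced map $\widetilde Y^{\rm reg}\to\widetilde S_{f'}^{\rm reg}$ pulls $L_\lambda$ back to $L_\lambda$ for every weight $\lambda$ of $G$.*

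*Proof.* The principal case is immediate.

*Two-row orbits.* We use the dual pair of [8, 9]. The set
$$\mathcal X=\{T\in\operatorname{Hom}(E,V):TT^*\in S_f\}$$
is the preimage of a Slodowy slice under a moment map, so it is a symplectic manifold. Elements of $S_f$ have rank at least $2n$. The locus $Y$ is where the Pfaffian vanishes, so there the rank is exactly $2n$.

Thus $\mathcal X\to Y$ is the bundle of symplectic frames of $\operatorname{im}y$, for the form $\omega(yu,yv)=\pm(yu,v)$. The group $G=Sp(E)$ acts freely on $\mathcal X$, so its moment map $T^*T=T^{-1}yT$ is a submersion. The characteristic polynomials of $y$ and $T^*T$ differ only by two zero eigenvalues, so the two elements define the same point of $\mathfrak c_G$.

On $\operatorname{im}f$, the operators $f$ and $x+\frac12$ are conjugate to $f'$ and $x'$. Hence some frame $T_0$ over $f$ is fixed by the action $T\mapsto t^{1/2+x}Tt^{-x'}$. By smoothness there is an equivariant formal section through $T_0$. It is polynomial because $Y$ has positive weights.

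Along this section, the weights force $T^*T$ to lie in $f'+\mathfrak g_{\ge0}$. This space is $U\times S_{f'}$, where $U=\exp\mathfrak g_{>0}$ [15]. After changing the section by a map to $U$, we obtain an equivariant map $a:Y\to S_{f'}$. It is a submersion at $f$, and the dimensions agree by (3). Since all weights are positive, $a$ is an isomorphism.

A point of $\widetilde Y$ is a $y$-stable isotropic flag $F_1\subset\dots\subset F_n$ with $yF_n^\perp\subset F_n$. As $\dim\ker y=2$, this inclusion is an equality. So the same flag is a complete isotropic flag in $\operatorname{im}y$. On both sides, the lines $F_i/F_{i-1}$ generate the $L_\lambda$.

*Subregular orbits in the other three cases.* By [7], both nilpotent slices are the Kleinian singularity $\mathbb C^2/\Gamma$ of type $J$, with the coordinates of $\mathbb C^2$ in weight $\frac12$. After a rescaling, their symplectic forms agree.

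The exceptional curves of the minimal resolution are labelled by the nodes $i$ of $J$. In the flag variety of $G$, the $i$-th curve is a line whose type is the $\sigma$-orbit of $i$ [7, §6.3]. So in both descriptions $L_\lambda$ has the same degree on each curve.

The families $\widetilde Y$ and $\widetilde S_{f'}$ are graded Poisson deformations of this resolution over $\mathfrak t_G^*$. Each has as its period map the linear extension of $\lambda\mapsto c_1(L_\lambda)$. Such deformations are classified by their period maps [16], so the two families are isomorphic. Since the singularity is rational, an equivariant line bundle on the family is determined, as a line bundle, by its degrees on the exceptional curves. Hence the $L_\lambda$ correspond.

Taking global functions gives
$$Y\times_{\mathfrak c_G}\mathfrak t_G^*\cong S_{f'}\times_{\mathfrak c_G}\mathfrak t_G^*.$$
The two actions of an element of $W_G$ differ by a graded automorphism over $\mathfrak t_G^*$ that is trivial on the central fibre. If it were not the identity, its leading term would give a nonzero derivation of $\mathcal O(\mathbb C^2/\Gamma)$ of weight at most $-1$. Such derivations lift to $\mathbb C^2$, where all weights are at least $-\frac12$. So the isomorphism is $W_G$-equivariant and descends to $a$. ∎

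### 4.2 Regular Centralizers

Let $\mathcal Z_K\to\mathfrak c_K\cong S_{\rm pr}$ be the group scheme of centralizers. The variety
$$\mathcal P_f=\{(k,s)\in K\times S_{\rm pr}:\mathrm{Ad}_k s\in S_f\}$$
is a $\mathcal Z_K$-torsor over $S_f^{\rm reg}$, and $\mathbb C^*$ acts on it by $k\mapsto t^xkt^{-\rho^\vee}$. We suppress $s$ from the notation.

For simply connected $K$, a point of $\mathcal Z_K$ over a $\mathfrak c_K$-scheme $\Sigma$ is the same as a $W_K$-equivariant map $\Sigma\times_{\mathfrak c_K}\mathfrak t_K^*\to T_K$ [17]. Restricting to $\mathfrak t_G^*$ and projecting to $T_G$ defines a homomorphism
$$\varphi:\mathcal Z_J|_{\mathfrak c_G}\to\mathcal Z_G.$$
For an invariant polynomial $P$, the differential of $\varphi$ sends $dP$ to $d(P|_{\mathfrak c_G})$. This is clear on the regular semisimple locus and follows everywhere by continuity.

**Proposition 2.** *For a matched pair there is a $\mathbb C^*$-equivariant map $\theta:\mathcal P_f|_Y\to\mathcal P_{f'}$ that covers an isomorphism $Y\cong S_{f'}$ over $\mathfrak c_G$ and satisfies $\theta(jz)=\theta(j)\varphi(z)^{-1}$.*

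*Proof.* A $\mathcal Z_G$-torsor on $Y^{\rm reg}$ gives a $W_G$-equivariant $T_G$-torsor on $\widetilde Y^{\rm reg}$, and is recovered from it by taking equivariant sections. For $\varphi_*(\mathcal P_f|_Y)$ and for $\mathcal P_{f'}$, the associated line bundles are the $L_\lambda$.

Compose $a$ with $-1\in\mathbb C^*$, which acts trivially on $\mathfrak c_G$. The lift of this map over $\mathfrak t_G^*$ involves $-1\in W_G$, which exchanges $L_\lambda$ and $L_{-\lambda}$. With this new $a$, the torsor $a^*\mathcal P_{f'}$ and the pushout of $\mathcal P_f|_Y$ along $z\mapsto\varphi(z)^{-1}$ have isomorphic $T_G$-torsors.

Invertible functions on $\widetilde Y^{\rm reg}$ are constant, so an isomorphism of these $T_G$-torsors is determined by its value at one point, and that value is arbitrary. Choose a point of each $\mathcal Z_G$-torsor over a regular nilpotent element of $Y$. These give $W_G$-fixed points of the two $T_G$-torsors. The isomorphism matching them is $W_G$-equivariant, by uniqueness.

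The $W_G$-equivariant isomorphisms form a torsor under the finite group $T_G^{W_G}$. Each is therefore invariant under the connected group $\mathbb C^*$. ∎

## 5 Equivariant W-Algebras

In this section $f'\in\mathfrak g$ is any nonzero even nilpotent. We write $S=S_{f'}$, $x=x'$ and $X=G\times S$. The moment map on $X$ is $\mathrm{Ad}_gs$, and $\mathbb C^*$ acts by $(g,s)\mapsto(gt^{-x},\,t\,\mathrm{Ad}(t^x)s)$.

The singular vectors of $\mathcal O(X_\infty)$ form $\mathcal O(G)\otimes\mathcal O(S_\infty)$. Thus
$$\mathcal O(X_\infty)_\lambda=V_\lambda^*\otimes\mathcal O(S_\infty),$$
which has character $\psi^{G,f'}_\lambda$.

**Proposition 3.** *Let $A$ be a graded vertex algebra whose $\mathfrak g$ currents make it an object of $\mathrm{KL}_G$. Suppose that:*

*(i) $A$ has a separated filtration, and $\operatorname{gr}A$ embeds in $\mathcal O(X_\infty)$ as a differential algebra, compatibly with weights, filtration degrees, the currents and the action of $\mathfrak g[t]$;*

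*(ii) $\operatorname{ch}A_\lambda=\psi^{G,f'}_\lambda$ for all $\lambda$.*

*Then $A\cong\mathbf W_{G,f'}$.*

By (R1), $A'=\mathbf W_{G,f'}$ satisfies the same hypotheses. They imply that every homogeneous singular vector of $\mathcal O(X_\infty)$ is the symbol of a singular vector of $A$. In particular $\operatorname{gr}A=\mathcal O(X_\infty)$. The proof takes up the rest of this section.

### 5.1 Generators

We first show that the singular vectors generate $A$. This needs an argument, because the weights of $A$ are not bounded below.

Fix a faithful representation $E$ of $G$; it is self-dual. Let $\mathcal O_{\le N}\subset\mathcal O(G[[t]])$ be spanned by products of at most $N$ Taylor coefficients of its matrix entries. Let $A_{\le N}$ consist of the vectors $v$ whose orbit map $g\mapsto gv$ lies in $\mathcal O_{\le N}\otimes A$. These subspaces exhaust $A$. The symbols of their elements lie in $\mathcal O_{\le N}\otimes\mathcal O(S_\infty)$, which is finite-dimensional in each weight.

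Lift the matrix entries of $E$ equivariantly to singular vectors $r$. For $g\in G[[t]]$ we have
$$g\,Y(r,z)\,g^{-1}=Y(g(z)r,z),$$
so the modes of $r$ map $A_{\le N}$ into $A_{\le N+1}$. The $G[[t]]$-invariants lie in $A_{\le0}$, and their symbols span $\mathcal O(S_\infty)$.

Hence every homogeneous element of $\mathcal O_{\le N}\otimes\mathcal O(S_\infty)$ is the symbol of an element of $A_{\le N}$ built from singular vectors. Subtracting such elements reduces any homogeneous vector of $A_{\le N}$ to zero in finitely many steps.

### 5.2 A Commutative Subalgebra

Let $U=\exp\mathfrak g_{>0}$ and $R=\mathcal O(G)^U$. The lowest weight in $A_\lambda$ is $-\langle\lambda,x\rangle$. Let $R_\lambda\subset A$ be the singular vectors of type $\lambda$ and of this weight. The degree zero symbol identifies $\bigoplus_\lambda R_\lambda$ with $R$.

Let $n$ be the largest integer for which the $n$-th product of $R_\lambda$ and $R_\mu$ is nonzero. Since $R$ is a domain, $n\ge-1$. By maximality, these products are singular. They have weight $-\langle\lambda+\mu,x\rangle-n-1$ and types $\nu\le\lambda+\mu$. The lower bound on the weights of $A_\nu$ forces $n=-1$ and puts the products in $\bigoplus_\nu R_\nu$.

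So $R$ is realized in $A$ by fields with regular OPEs, and their normally ordered product is the product of $R$. The same holds in $A'$.

Next we claim that $(g,s)\mapsto(gU,\mathrm{Ad}_gs)$ is a closed embedding
$$X\hookrightarrow\operatorname{Spec}R\times\mathfrak g.\tag{6}$$
By [15], $X=G\times^U(f'+\mathfrak g_{\ge0})$, which is closed in $G/U\times\mathfrak g$. Choose a dominant weight $\lambda$ that is a positive multiple of $x$. Let $v\in V_\lambda$ be a highest weight vector and put $m=2\langle\lambda,x\rangle$.

The function $(gv,\,y^m gv)$ on $\operatorname{Spec}R\times\mathfrak g$ restricts on $X$ to the nonzero constant $(v,f'^mv)$. So the closure of $X$ lies over the locus $gv\ne0$ of $\operatorname{Spec}R$. This locus is $G/U$, because inverting an extremal coordinate of $gv$ gives a translate of the affine big cell. The claim follows.

Let $I$ be the ideal of (6). Each $u\in\mathfrak g_j$ with $j\ge1$ gives an equation $(u,\mathrm{Ad}_g^{-1}y-f')=0$ on $G\times\mathfrak g$. Restricted along $G\times S$, these equations trivialize the conormal bundle of $X$. Therefore
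$$I/I^2\text{ is generated by }G\text{-invariant elements of weights }1-j\le0.\tag{7}$$

### 5.3 The Isomorphism

Let $B\subset A\times A'$ be generated by the diagonal currents and the diagonal copy of $R$. Give it Li's filtration, and call the two projections $\pi$ and $\pi'$. The OPEs of these generators close linearly, so $\operatorname{gr}B$ is a quotient of $\mathcal O((\operatorname{Spec}R\times\mathfrak g)_\infty)$.

Both projections induce the same map $\operatorname{gr}B\to\mathcal O(X_\infty)$. By (6) this map is surjective, and its kernel $\mathcal I$ is generated by $I$ as a differential ideal.

We prove by induction on $p$ that, for all $n\ge 0$ and $b\in F^nB$,
$$\pi(b)\in F^{n+p}A\ \Longrightarrow\ \pi'(b)\in F^{n+p}A'.\tag{8}$$
This holds for $p\le1$. Assume it holds up to some $p\geq 1$.

By surjectivity, any $u\in\mathcal I$ of degree $n$ has a lift $b\in F^nB$ with $\pi(b)\in F^{n+p+1}$. Define $\delta(u)$ to be the class of $\pi'(b)$ in $\operatorname{gr}^{n+p}A'$. Two such lifts differ by an element of $F^{n+1}B$, so (8) shows that $\delta$ is well defined. It is $\operatorname{gr}B$-linear and $G$-equivariant, preserves weights, and commutes with $\partial$. The induction step amounts to showing $\delta=0$.

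Take $u\in I$, so that $n=0$. For a current $\xi$ and $k\ge1$ we have $\pi(\xi_{(k)}b)\in F^{p+1-k}$. By the induction hypothesis, $\xi_{(k)}\pi'(b)\in F^{p+1-k}$ too. This says that $\delta(u)$ is singular.

By linearity, $\delta$ kills $I^2$. It therefore sends each generator in (7) to a $G[[t]]$-invariant, that is, to an element of $\mathcal O(S_\infty)$. This element has weight at most zero and contains $p\ge1$ derivatives, so it vanishes. Thus $\delta$ vanishes on $I$, and hence on $\mathcal I$. This proves (8).

By symmetry the converse of (8) also holds. We obtain compatible isomorphisms $A/F^p\cong A'/F^p$. They give an isomorphism of the completions, taken weight by weight, that preserves the currents and all products.

Completion creates no new singular vectors of a given type and weight. Indeed, their possible symbols form a finite-dimensional space, which is already filled by the uncompleted algebra. So the isomorphism matches the singular vectors of $A$ with those of $A'$. By Section 5.1, it restricts to an isomorphism $A\cong A'$. ∎

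## 6 The Hybrid Cylinder

We now verify the hypotheses of Proposition 3 for
$$A=H_f(\mathbf C)=H_f(\mathbf W_J)*\mathbf W_G.$$

### 6.1 Singular Vectors

Here $f$ is arbitrary. By (R3), the functor $\mathbf W_J*(-)$ commutes with kernels. So the singular vectors of $\mathbf C$ for the $\mathfrak g$ currents are given by
$$\mathbf C_\lambda=\mathbf W_J*H_{\rm pr}(\mathbb V^G_\lambda).$$

Set $Q_\lambda=\mathbb V^J_\lambda\otimes_{\mathfrak z^J_\lambda}\mathfrak z^G_\lambda$. By (R2) and exactness, $H_{\rm pr}(Q_\lambda)\cong H_{\rm pr}(\mathbb V^G_\lambda)$. We shift the grading of $Q_\lambda$ so that this isomorphism preserves weights. Then (R3) gives $\mathbf C_\lambda\cong Q_\lambda$, and so
$$A_\lambda\cong H_f(\mathbb V^J_\lambda)\otimes_{\mathfrak z^J_\lambda}\mathfrak z^G_\lambda,\tag{9}$$
with a shift that does not depend on $f$. For $\lambda=0$ this is the quotient of $\mathcal W(\mathfrak j,f)$ that appeared in Section 2.3.

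Since $H_f$ is exact and $\mathbb V^J_\lambda$ is free over $\mathfrak z^J_\lambda$, the graded module $H_f(\mathbb V^J_\lambda)$ is flat over $\mathfrak z^J_\lambda$, and hence free. The ratio $\operatorname{ch}A_\lambda/\psi^{J,f}_\lambda$ is therefore independent of $f$. Evaluating it at the principal orbit gives
$$\operatorname{ch}A_\lambda=\frac{\psi^{J,f}_\lambda\,\psi^{G,\rm pr}_\lambda}{\psi^{J,\rm pr}_\lambda}.\tag{10}$$
This proves (b)⇒(d). For a matched pair, (10) and Section 3 give hypothesis (ii).

### 6.2 Symbols

Give the gluing complex the tensor product filtration, and give $A$ the induced filtration. By (R1), the associated graded complex is the classical BRST complex on $(\mathcal P_f\times G\times S^G_{\rm pr})_\infty$.

The map $\mathcal P_f\to\mathfrak c_J$ is smooth. Hence the symbols of the $C_i$ and their derivatives form a regular sequence. They cut out the arc space of
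$$\Xi_f=\mathcal P_f|_Y\times G.$$
So the classical complex has no cohomology in negative degrees. Its $H^0$ consists of the functions on $(\Xi_f)_\infty$ that are invariant under the flows of the $C_{i,(n)}$ with $n\ge0$.

Since the classical $H^{-1}$ vanishes, a degree zero coboundary that lies in $F^p$ has a primitive in $F^p$. It follows that $\operatorname{gr}A$ embeds in the classical $H^0$.

The flows of the constraints are the infinitesimal form of the action
$$(j,g)\mapsto(jz,\,g\varphi(z)^{-1}),\qquad z\in\mathcal Z_J,$$
extended to arcs. Now let the pair be matched, and use Proposition 2 to replace $g$ by $h=g\theta(j)^{-1}$. The flows fix $h$ and span the tangent spaces to the fibres of
$$\Xi_f\to G\times Y^{\rm reg}\cong G\times S_{f'}^{\rm reg}.$$
This map respects the $G$-action, its moment map and the $\mathbb C^*$-action.

On every jet scheme the map is smooth and surjective. Its generic fibre is connected, since a generic centralizer is a torus. Invariant functions therefore descend. They then extend across the non-regular locus, which has codimension at least two. We conclude that
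$$\operatorname{gr}A\subset\mathcal O((G\times S_{f'})_\infty),$$
with the compatibilities required in (i).

### 6.3 Separatedness

It remains to show that $F^\infty A=\bigcap_pF^pA$ vanishes. This is a submodule in $\mathrm{KL}_G$, so if it is nonzero it contains a singular vector. Fix $\lambda$ and put $r=\dim V^G_\lambda$. We show that the character of $A_\lambda$ leaves no room for such a vector.

*Step 1: the symbols of $A_\lambda$ have rank $r$.* For $f=0$, the degree zero symbols of the generating vectors of $Q_\lambda$ form a matrix
$$\Pi:\Xi_0=J\times\mathfrak c_G\times G\to\operatorname{Hom}(V^J_\lambda,V^{G*}_\lambda).$$
For any $f$, (R1) and (9) show that the degree zero symbols of $A_\lambda$ are the $\mathcal O(S_f)$-span of the columns of $\Pi$, restricted to $\Xi_f\subset\Xi_0$.

By equivariance, the rank of $\Pi$ depends only on the point of $\mathfrak c_G$. We may therefore compute it for principal $f$, where $A\cong\mathbf W_G$ by (R4). In that case the degree zero symbol factors through a unital homomorphism from the $C_2$-algebra $\mathcal O(G\times S_{\rm pr})$. The matrix entries of $V^G_\lambda$ are classes of singular vectors, and they form an invertible matrix. Hence $\Pi$ has rank $r$ everywhere.

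For our matched pair, we can thus choose homogeneous $v_1,\dots,v_r\in A_\lambda$ whose symbols are independent over $\mathcal O(Y_\infty)$.

*Step 2: $A_\lambda$ embeds in a module with free associated graded.* By (R2), the algebra $\bar{\mathfrak z}=\mathfrak z^J_\lambda/\mathfrak a\mathfrak z^J_\lambda$ and its quotient $\mathfrak z^G_\lambda$ are free of finite rank over $\mathfrak z_G$. Over the fraction field of $\mathfrak z_G$, the first becomes an Artinian ring. The second is a domain, so it becomes one of the residue fields of that ring.

Every residue field of an Artinian ring embeds in the ring as a module. Clearing denominators and taking a homogeneous component gives an injection of $\mathfrak z^J_\lambda$-modules $\mathfrak z^G_\lambda\hookrightarrow\bar{\mathfrak z}$. By (9) and flatness, we get an injection of $\mathcal W(\mathfrak j,f)$-modules
$$A_\lambda\hookrightarrow H_f(\mathbb V^J_\lambda)/\mathfrak aH_f(\mathbb V^J_\lambda).$$
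The symbols of the generators of $\mathfrak a$ form a regular sequence that cuts out $Y_\infty$ in $(S_f)_\infty$. So the target, with its own separated filtration from (R1), has associated graded $V^J_\lambda\otimes\mathcal O(Y_\infty)$. This is free over the polynomial ring $\mathcal O(Y_\infty)$.

*Step 3: counting.* Lift homogeneous coordinates on $Y\cong S_{f'}$ to fields in $\mathcal W(\mathfrak j,f)$. Let $\mathcal M$ be the set of ordered monomials in their creation modes. Its generating function is $\psi^{G,f'}_0$.

Suppose that $v\in F^\infty A_\lambda$ is nonzero and homogeneous. By Step 2, the vectors $\mathcal Mv$ are linearly independent, and they all lie in $F^\infty$. By Step 1, the vectors $\mathcal Mv_1,\dots,\mathcal Mv_r$ are independent modulo $F^\infty$. Hence, for $0<q<1$,
$$\chi^G_\lambda(q^{x'})\,\psi^{G,f'}_0=\operatorname{ch}A_\lambda\ \ge\ \Big(q^{\operatorname{wt}v}+\sum_{i=1}^rq^{\operatorname{wt}v_i}\Big)\psi^{G,f'}_0.$$
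Dividing by $\psi^{G,f'}_0$ and letting $q\to1$ gives $r\ge r+1$, a contradiction.

The filtration is therefore separated, and Proposition 3 gives $H_f(\mathbf C)\cong\mathbf W_{G,f'}$. This proves (a)⇒(b) and completes the proof of the theorem. ∎

The isomorphism also matches the stress tensors. Their difference commutes with the currents, has weight two, and has vanishing zeroth and first modes. Its degree zero symbol is a Casimir of positive weight on the symplectic variety $G\times S_{f'}$, so it is zero. The difference is then $\partial u$ for an invariant $u$ of weight one with $u_{(0)}=0$, and the same argument gives $u=0$.

## 7 Discussion and Open Questions

Elliot argues that a non-simply laced fixture cannot come from four dimensions if gluing it to the hybrid cylinder produces the VOA of an isolated SCFT. He attributes the exceptions to atypical punctures. The theorem establishes that mechanism at the level of VOAs, and it determines exactly which twisted punctures resolve into an untwisted puncture and a principal twisted one.

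Our converse concerns isomorphisms that preserve the currents of the full punctures. It does not exclude other coincidences between reduced fixtures, and [1] lists several candidates. We have also not proved the identification of the $F_4$ instanton fixtures proposed there.

The relation in [1] between the $G_2$ orbit $\tilde A_1$ and the $C_3$ orbit $[4,1^2]$ belongs to the $S_3$-twisted theory and lies outside our setting. These orbits are not even, so Proposition 3 would have to be extended to treat them. It would also be interesting to describe $H_f(\mathbf C)$ for unmatched $f$. We expect gaugings of equivariant W-algebras to appear there, which would give a rigorous account of irregular fixtures.
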